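# A DIRECT PROOF OF THE CENTRAL LIMIT THEOREM FOR THE $\mathbb L_p$-ERROR OF MONOTONE ESTIMATORS

Claude

*Autonomous unpublished manuscript*

We give a short proof of Durot's theorem that the $\mathbb L_p$-error of a Grenander-type estimator is asymptotically Gaussian for $1\le p<5/2$. The estimator is approximated, point by point, by a single functional of rescaled Brownian motion. The approximation error is governed by the probability of a near tie between two maxima, which we bound with the strong Markov property. The proof also weakens the assumptions: the exponents $q>12$ in the Gaussian embedding and $s>3/4$ in the Hölder condition become $q>6$ and $s>1/2$.

**1. Introduction.** A decreasing function on $[0,1]$ is commonly estimated by differentiating the least concave majorant of an estimator of its primitive. For a density, asymptotic normality of the resulting $\mathbb L_1$-error is due to Groeneboom [5] and Groeneboom, Hooghiemstra and Lopuhaä [7], and Kulikov and Lopuhaä [10] extend it to the $\mathbb L_p$-error. Durot [2] treats the $\mathbb L_1$-error in regression. Theorem 2 of Durot [3] covers all $p\in[1,5/2)$ in a general model, and this is the result we prove. See [4] for a survey.

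The proofs known to us, including the later adaptation to the Hellinger loss by Lopuhaä and Musta [12], first replace the error of the estimator by that of its inverse, which is the location of a maximum. In [3], this location then goes through several approximations, controlled by a perturbation inequality from [2]. That inequality is the source of the conditions $q>12$ and $s>3/4$, which Durot expected could be weakened.

Here we work with the estimator itself. Whether it exceeds a given level at $t$ is decided by the sign of the difference between two maxima, one on each side of $t$. A small uniform perturbation can change this sign only if the two maxima are nearly tied. For Brownian motion with parabolic drift, a tie to within $\delta$ has probability of order $\delta$. Integrating over the level gives a pointwise approximation that is accurate enough for the central limit theorem.

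Section 2 states the approximation and the central limit theorem, and compares the argument with earlier ones. The two results are proved in Sections 3 and 4.

**2. Main results.** Let $\lambda:[0,1]\to\mathbb R$ be monotone, let $\Lambda_n$ be a cadlag step estimator of $\Lambda(t)=\int_0^t\lambda(u)\,du$, and put $M_n=\Lambda_n-\Lambda$. For decreasing $\lambda$, the estimator $\hat\lambda_n$ is the left derivative of the least concave majorant of $\Lambda_n$, extended to $0$ by its right limit. For increasing $\lambda$, the greatest convex minorant is used instead. The first three assumptions below are those of [3], with the same labels.

(A1) $\lambda$ is monotone and differentiable, and $|\lambda'|$ is bounded away from $0$ and $\infty$.

(A2′) For some $C>0$, all $x>0$ and $t\in\{0,1\}$,
$$\mathbb E\Big[\sup_{u\in[0,1],\ x/2\le|t-u|\le x}(M_n(u)-M_n(t))^2\Big]\le\frac{Cx}{n}.$$

(A3) $\hat\lambda_n(0)=O_{\mathbb P}(1)$ and $\hat\lambda_n(1)=O_{\mathbb P}(1)$.

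(A4\*) For some $q>6$, and some twice differentiable $L$ with $\inf L'>0$ and $\sup|L''|<\infty$, there are versions of $M_n$ and of a Brownian motion or Brownian bridge $B_n$ such that
$$\rho_n:=n^{1-1/q}\sup_{t\in[0,1]}|M_n(t)-n^{-1/2}B_n\circ L(t)|=O_{\mathbb P}(1).$$

(A5) $\lambda'$ is Hölder continuous with some exponent $s>1/2$.

Assumption (A4) of [3] requires $q>12$ and $\mathbb P(\rho_n>x)\le C_qx^{-q}$ for $x\in(0,n]$, so it implies (A4\*). Condition (4) of [3] is (A5) with $s>3/4$.

Changing the signs of $\lambda$, $\Lambda_n$ and $B_n$ if necessary, we take $\lambda$ decreasing from now on. We may also take $s\le1$. We work with the versions in (A4\*) and write
$$h=n^{-1/3},\qquad \ell=\log n,\qquad r=h\ell^2.$$

We first define the approximating functional. For a standard two-sided Brownian motion $W$, let
$$Y_x(v)=W(v)-v^2-2xv,\qquad G(x)=\sup_{v\ge0}Y_x(v)-\sup_{v\le0}Y_x(v),$$
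$$S=S(W)=\sup\{x:G(x)\ge0\},\qquad H=H(W)=\sup_{v\in\mathbb R}\{|W(v)|-|v|\}.$$
Thus $2S$ is the slope at zero of the least concave majorant of $W(v)-v^2$. The variable $H$ will serve for localization.

On an enlarged probability space, write $B_n(x)=W_n(x)-\xi_nx$, where $W_n$ is a two-sided Brownian motion, and $\xi_n$ is $W_n(1)$ if $B_n$ is a bridge and $0$ otherwise. For $t\in[0,1]$, set
$$c(t)=|4\lambda'(t)L'(t)|^{1/3},\qquad \gamma(t)=\frac{4L'(t)^2}{c(t)^2},\qquad W_t(v)=\frac{W_n(L(t)+h\gamma(t)v)-W_n(L(t))}{\sqrt{h\gamma(t)}}.$$
Each $W_t$ is a standard two-sided Brownian motion. Let $S_t=S(W_t)$, and define $T_t$ by
$$h^{-1}(\hat\lambda_n(t)-\lambda(t))=c(t)T_t-h^{1/2}\xi_nL'(t).\tag{1}$$
Finally, let
$$\Omega_n=\{\rho_n\le\ell,\ |\xi_n|\le\ell\},\qquad \Omega_{n,t}=\Omega_n\cap\{H(W_t)\le\ell\}.$$
Then $\mathbb P(\Omega_n)\to1$, and (3) below gives $\mathbb P(\Omega_n\setminus\Omega_{n,t})\le4n^{-2}$.

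THEOREM 1. *Assume* (A1), (A4\*) *and* (A5), *and fix $\beta$ with $1/2<\beta<\min(s,1-3/q)$. For all large $n$ and all $t\in[r,1-r]$, we have $|T_t|\le\ell$ and $|S_t|\le\ell$ on $\Omega_{n,t}$, and*
$$\mathbb E\big[|T_t-S_t|\,\mathbb 1_{\Omega_{n,t}}\big]\le92\,\ell^2h^\beta .$$

To state the central limit theorem, let $X(a)$ be the greatest maximizer of $v\mapsto W(v)-(v-a)^2$. This is the process studied in [5, 6]. Put
$$k_p=\int_0^\infty\operatorname{cov}(|X(0)|^p,|X(a)-a|^p)\,da.$$

THEOREM 2. *Assume* (A1), (A2′), (A3), (A4\*) *and* (A5), *and let $p\in[1,5/2)$. Then*
$$n^{1/6}\Big(n^{p/3}\int_0^1|\hat\lambda_n(t)-\lambda(t)|^p\,dt-m_p\Big)\longrightarrow\mathcal N(0,\sigma_p^2)$$
*in distribution, where*
$$m_p=\mathbb E|X(0)|^p\int_0^1|4\lambda'(t)L'(t)|^{p/3}dt,\qquad \sigma_p^2=8k_p\int_0^1|4\lambda'(t)L'(t)|^{2(p-1)/3}L'(t)\,dt.$$

Several ingredients come from earlier work. The relation between slopes and maximizers is Groeneboom's switching relation [5]. From [3, 7, 10] we take the local Brownian motions, their truncation at a logarithmic scale, and the removal of $\xi_n$ by symmetry. The use of (A3) to lower the exponent near the boundary is as in [3]. The cumulant argument in Lemma 3 is a continuous form of Janson's argument for dependency graphs [9].

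The closest precedent for Theorem 1 is the work of Han and Kato [8]. They combine localization with an anti-concentration inequality for the supremum of drifted Brownian motion, and obtain Berry–Esseen bounds at one point in isotonic regression. Lemma 2 is an inequality of the same kind, with a short proof because the time interval is unbounded. We apply it pathwise, with a single Brownian motion for all $t$, so that the result can be integrated. Direct approximations under $q>6$ also appear in [11], but they concern the majorant, which, unlike its slope, is a Lipschitz function of the path.

We do not need the risk bounds of [3], its tail bounds for the inverse process, or its transfer of the error to that process. Nor do we need the perturbation inequality of [2], the density of $X(0)$ from [6], or big and small blocks. The only explicit laws we use are the following classical ones (see [1]). For $z,\mu,\varepsilon>0$, with $\Phi$ the standard Gaussian distribution function,
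$$\begin{aligned}\mathbb P\Big(\sup_{v\ge0}\{W(v)-v\}>z\Big)&=e^{-2z},\\ \mathbb P\Big(\max_{0\le v\le1}\{W(v)-\mu v\}\le\varepsilon\Big)&=\Phi(\mu+\varepsilon)-e^{-2\mu\varepsilon}\Phi(\mu-\varepsilon)\le(1+2\mu)\varepsilon.\end{aligned}\tag{2}$$

**3. Proof of Theorem 1.** Throughout, $K$ and $\kappa$ are positive constants whose values may change. Neither they nor the constants implied by $O(\cdot)$ depend on $n$ or on the points and levels considered. We write $\theta_bW=W(b+\cdot)-W(b)$. The first line of (2), applied to $W$ and $-W$ on both half-lines, gives
$$\mathbb P(H>z)\le4e^{-2z}.\tag{3}$$

The two suprema in $G(x)$ are finite convex functions of $x$, the first nonincreasing and the second nondecreasing. So $G$ is continuous and nonincreasing, and
$$S\ge x\iff G(x)\ge0\iff X(-x)\ge0.\tag{4}$$
The first lemma localizes $S$, and the second bounds the probability of a near tie.

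LEMMA 1. *Let $z\ge4$. On $\{H\le z\}$:*

(i) *$Y_x(v)<0$ whenever $|x|\le z$ and $|v|>4z$;*

(ii) *$G(-z)\ge z$ and $G(z)\le-z$, so that $|S|\le z$;*

(iii) *$S=S^{(z)}$, where $S^{(z)}$ is a functional that is bounded by $z$ and depends only on the restriction of $W$ to $[-4z,4z]$.*

PROOF. Part (i) follows from $Y_x(v)\le z+3z|v|-v^2$. Next, $Y_{-z}(z)\ge z^2-2z$, while $Y_{-z}(v)\le z$ for $v\le0$. Hence $G(-z)\ge z^2-3z\ge z$, and the bound on $G(z)$ is symmetric.

For (iii), define $G^{(z)}$ like $G$, with both suprema restricted to $|v|\le4z$, and put
$$S^{(z)}=-z+\int_{-z}^z\mathbb 1_{G^{(z)}(x)\ge0}\,dx.$$
Since $Y_x(0)=0$, part (i) gives $G^{(z)}=G$ on $[-z,z]$ when $H\le z$. Then $S^{(z)}=S$ by (ii) and (4). □

LEMMA 2. *For $z\ge4$, $|x|\le z$ and $\delta>0$,*
$$\mathbb P(|G(x)|\le\delta,\ H\le z)\le46z\delta.$$

PROOF. Let $\tau$ be the first $v\ge0$ with $Y_x(v)\ge\sup_{u\le0}Y_x(u)-\delta$, or $4z$ if that is smaller. This is a bounded stopping time for the filtration $\sigma(W(u),\,-\infty<u\le v)$, $v\ge0$. Hence $\theta_\tau W$ is a Brownian motion on $[0,\infty)$.

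Suppose $|G(x)|\le\delta$ and $H\le z$. By Lemma 1(i), the supremum of $Y_x$ over $[0,\infty)$ is attained in $[0,4z]$. The level defining $\tau$ is therefore reached by time $4z$, and
$$Y_x(\tau)\ge\sup_{u\le0}Y_x(u)-\delta\ge\sup_{u\ge0}Y_x(u)-2\delta.$$
It follows that, for all $v\in[0,1]$,
$$2\delta\ge Y_x(\tau+v)-Y_x(\tau)=\theta_\tau W(v)-(2\tau+v+2x)v\ge\theta_\tau W(v)-11zv.$$
By (2), this has probability at most $2\delta(1+22z)\le46z\delta$. □

We now recall the switching relation. Let $\Lambda_n^+(u)=\max\{\Lambda_n(u),\Lambda_n(u-)\}$, with $\Lambda_n^+(0)=\Lambda_n(0)$. This function is upper semicontinuous, and its least concave majorant agrees with that of $\Lambda_n$ on $[0,1)$. The supporting line of slope $y$ touches the majorant over the convex hull of the maximizers of $\Lambda_n^+(u)-yu$. So, for $t\in(0,1)$,
$$\hat\lambda_n(t)\ge y\iff u\mapsto\Lambda_n^+(u)-yu\ \text{ has a maximizer in }[t,1].\tag{5}$$
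When $y=\hat\lambda_n(t)$, there is also a maximizer in $[0,t]$.

To prove the theorem, fix $t\in[r,1-r]$ and work on $\Omega_{n,t}$. Let $Y_x$ and $G$ be built from $W_t$, and let $c,\gamma,\lambda',L'$ denote values at $t$. For $|x|\le\ell$ and $u\in[0,1]$, put
$$y=\lambda(t)+hcx-h^{3/2}\xi_nL',\qquad v=\frac{L(u)-L(t)}{h\gamma},\qquad \tilde Y_x(v)=\frac{\Lambda_n^+(u)-\Lambda_n^+(t)-y(u-t)}{h^2\sqrt\gamma}.$$
The range of $v$ contains $[-\kappa\ell^2,\kappa\ell^2]$. With suprema taken over that range, let $\tilde G(x)=\sup_{v\ge0}\tilde Y_x(v)-\sup_{v\le0}\tilde Y_x(v)$. By (1) and (5),
$$T_t\ge x\iff\tilde G(x)\ge0.\tag{6}$$

Because $\rho_n\le\ell$ and $\Lambda+n^{-1/2}B_n\circ L$ is continuous, we have, uniformly on $[0,1]$,
$$\Lambda_n^+=\Lambda+h^{3/2}(W_n\circ L-\xi_nL)+O(\ell h^{3-3/q}).$$
Moreover, $\kappa h|v|\le|u-t|\le Kh|v|$ and $u-t=h\gamma v/L'+O(h^2v^2)$. The terms in $\xi_n$ cancel to first order, which leaves
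$$\tilde Y_x(v)=W_t(v)+\frac{\Lambda(u)-\Lambda(t)-\lambda(t)(u-t)}{h^2\sqrt\gamma}-\frac{cx(u-t)}{h\sqrt\gamma}+O(\ell h^{3/2}v^2+\ell h^{1-3/q}).\tag{7}$$

By (A1), the second term on the right is at most $-\kappa v^2$, and the third is $O(\ell|v|)$. Hence $\tilde Y_x(v)\le2\ell+K\ell|v|-\kappa v^2$ for large $n$. Together with Lemma 1(i), this gives a constant $K_0$ such that $\tilde Y_x$ and $Y_x$ are negative for $|v|>K_0\ell$. Both vanish at zero, so all suprema in $\tilde G$ and $G$ may be restricted to $|v|\le K_0\ell$.

The definitions of $c$ and $\gamma$ give $|\lambda'|\gamma^{3/2}=2L'^2$ and $c\sqrt\gamma=2L'$. By Taylor's formula and (A5), the second and third terms in (7) therefore add up to
$$-v^2-2xv+O(h^s|v|^{2+s}+\ell hv^2).$$
Thus $|\tilde Y_x-Y_x|\le K\ell^3(h^s+h^{1-3/q})$ on $[-K_0\ell,K_0\ell]$, and for large $n$,
$$|\tilde G(x)-G(x)|\le h^\beta\qquad\text{for all }|x|\le\ell.\tag{8}$$

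By (8) and Lemma 1(ii), $\tilde G(\ell)<0<\tilde G(-\ell)$. So $T_t$, like $S_t$, lies in $[-\ell,\ell]$. From (4), (6) and (8),
$$|T_t-S_t|=\int_{-\ell}^{\ell}\big|\mathbb 1_{\tilde G(x)\ge0}-\mathbb 1_{G(x)\ge0}\big|\,dx\le\int_{-\ell}^{\ell}\mathbb 1_{|G(x)|\le h^\beta}\,dx .$$
Taking expectations over $\Omega_{n,t}$ and applying Lemma 2 with $z=\ell$ completes the proof. □

**4. Proof of Theorem 2.** We first record some properties of $S$. By (3) and Lemma 1(ii), it has exponential tails. By Lemma 2, $\mathbb P(G(x)=0)=0$ for every $x$, so $S$ has no atoms. Time reversal of $W$ turns $G(x)$ into $-G(-x)$, so $S$ is symmetric.

Let $Z(a)=X(a)-a$. This is $X(0)$ computed from $\theta_aW$, so $Z$ is stationary. Applying (4) to $\theta_bW$ gives
$$S(\theta_bW)\ge x\iff Z(b-x)\ge x.\tag{9}$$
In particular, $S$ has the law of $X(0)$.

The next lemma is a central limit theorem for the approximating process, and the one after it identifies the constant in the variance.

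LEMMA 3. *Let $w$ be continuous on $[0,1]$, and let $f$ be measurable with $|f(x)|\le K(1+|x|^3)$. Then $C_f(b)=\operatorname{cov}\big(f(S(W)),f(S(\theta_bW))\big)$ is integrable, and*
$$I_n=h^{-1/2}\int_0^1w(t)\{f(S_t)-\mathbb Ef(S)\}\,dt$$
*converges in distribution to the centered Gaussian law with variance*
$$\int_{\mathbb R}C_f(b)\,db\ \int_0^1\frac{w(t)^2\gamma(t)}{L'(t)}\,dt.\tag{10}$$

PROOF. By Lemma 1(iii), (3) and Hölder's inequality, for $z\ge4$,
$$\|f(S)-f(S^{(z)})\|_2\le Kz^3\,\mathbb P(H>z)^{1/4}\le Ke^{-z/3}.\tag{11}$$
Given $t$, parametrize $t'\in[0,1]$ by $b=(L(t')-L(t))/(h\gamma(t))$. Then
$$\operatorname{var}I_n=\int_0^1\!\!\int w(t)w(t')\frac{\gamma(t)}{L'(t')}\operatorname{cov}\big(f(S_t),f(S_{t'})\big)\,db\,dt.$$
For large $|b|$, take $z=\kappa|b|$ with $\kappa$ small. Then $S^{(z)}(W_t)$ and $S^{(z)}(W_{t'})$ depend on increments of $W_n$ over disjoint intervals, and are independent. By (11), the covariance above is bounded in absolute value by $Ke^{-\kappa|b|}$. The same argument gives this bound for $C_f(b)$.

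Now fix $t\in(0,1)$ and $b\in\mathbb R$. We have $W_{t'}=a^{-1/2}(\theta_bW_t)(a\,\cdot)$, where $a=\gamma(t')/\gamma(t)\to1$. For any square integrable functional $F$,
$$F(a^{-1/2}W(a\,\cdot))\to F(W)\quad\text{in }\mathbb L_2\text{ as }a\to1.$$
Indeed, this holds for bounded continuous functions of finitely many coordinates, these are dense, and scaling preserves the law of $W$. So the covariance tends to $C_f(b)$. By dominated convergence, $\operatorname{var}I_n$ tends to (10).

Define $I_n'$ like $I_n$, with the functional $S^{(\ell)}$ in place of $S$. By (11), $\|I_n-I_n'\|_2\le Kh^{1/2}$. For fixed $j\ge3$, the $j$th cumulant of $I_n'$ is
$$h^{-j/2}\int_{[0,1]^j}w(t_1)\cdots w(t_j)\operatorname{cum}\big(f(S^{(\ell)}(W_{t_1})),\dots,f(S^{(\ell)}(W_{t_j}))\big)\,dt_1\cdots dt_j.$$
The integrand is $O(\ell^{3j})$. It vanishes if two neighbors among the ordered $t_i$ are more than $Kh\ell$ apart, because the variables then split into two independent groups. The remaining set has measure $O((h\ell)^{j-1})$. The cumulant is therefore $O(h^{j/2-1}\ell^{4j})$, which tends to zero. The lemma follows by the method of moments. □

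LEMMA 4. *For $f(x)=|x|^p$, we have $\int_{\mathbb R}C_f(b)\,db=2k_p$.*

PROOF. On $\{H\le z\}$, $X(0)$ is the greatest maximizer of $Y_0$ over $[-4z,4z]$. So the covariance defining $k_p$ is integrable, for the same reason as $C_f$. By stationarity, the variances of $\int_0^A|S(\theta_bW)|^p\,db$ and $\int_0^A|Z(a)|^p\,da$, divided by $A$, tend to $\int C_f$ and $2k_p$ as $A\to\infty$. It thus suffices to show that the difference of these two integrals is bounded in $\mathbb L_2$.

Let $\varphi_x(a)=p|x|^{p-1}|\mathbb 1_{Z(a)\ge x}-\mathbb 1_{x\le0}|$. Then $|Z(a)|^p=\int\varphi_x(a)\,dx$, and (9) gives $|S(\theta_bW)|^p=\int\varphi_x(b-x)\,dx$. The difference therefore equals
$$\int_{\mathbb R}\Big(\int_{-x}^0\varphi_x(a)\,da-\int_{A-x}^A\varphi_x(a)\,da\Big)dx.$$
By Minkowski's inequality, its norm is at most $2p\int|x|^p\,\mathbb P(|X(0)|\ge|x|)^{1/2}dx$, which is finite. □

We can now prove the theorem. Let $E_n=\{|\hat\lambda_n(0)|+|\hat\lambda_n(1)|\le\ell\}$. By (A3), $\mathbb P(E_n)\to1$. By monotonicity, $|\hat\lambda_n-\lambda|\le K\ell$ on $E_n$.

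• *Step* 1. We show that the boundaries are negligible:
$$\int_{[0,r]\cup[1-r,1]}|\hat\lambda_n(t)-\lambda(t)|^p\,dt=o_{\mathbb P}(h^{p+1/2}).\tag{12}$$
For $t\in(0,r]$, let $D(t)=\sup_{t/2\le u\le1}|M_n(u)-M_n(0)|/u$. Summing (A2′) over dyadic intervals gives
$$\mathbb ED(t)^2\le\sum_{k\ge0}\frac{C2^kt/n}{(2^{k-1}t)^2}=\frac{8C}{nt}.$$
By (5) with $y=\hat\lambda_n(t)$, some $u\ge t$ satisfies $\Lambda_n^+(u)-\hat\lambda_n(t)u\ge\Lambda_n(0)$. Since $\Lambda(u)\le\lambda(0)u$, this gives $\hat\lambda_n(t)\le\lambda(0)+D(t)$. In the other direction, Theorem 1 gives $\hat\lambda_n(t)\ge\hat\lambda_n(r)\ge\lambda(r)-Kh\ell$ on $\Omega_{n,r}$. On that event, then, $|\hat\lambda_n(t)-\lambda(t)|\le Kr+D(t)$.

Using this bound for $t\ge1/n$ and the bound $K\ell$ for $t<1/n$, we get
$$\mathbb E\Big[\mathbb 1_{E_n\cap\Omega_{n,r}}\int_0^r(\hat\lambda_n-\lambda)^2\Big]\le K\Big(\frac{\ell^2}n+r^3+\frac{\ell}n\Big)\le Kr^3.$$
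If $p\le2$, Hölder's inequality yields $\int_0^r|\hat\lambda_n-\lambda|^p=O_{\mathbb P}(r^{p+1})$. If $p>2$, the bound $K\ell$ yields $O_{\mathbb P}(\ell^{p-2}r^3)$. Both are $o_{\mathbb P}(h^{p+1/2})$, the second because $p<5/2$.

The interval $[1-r,1]$ is handled in the same way, by comparing a maximizer $u\le t$ with the point $1$ and using (A2′) at $1$. This proves (12).

• *Step* 2. We insert the approximation of Theorem 1. Let $\varepsilon(t)=h^{1/2}\xi_nL'(t)$, so that $|\varepsilon|\le1$ on $\Omega_n$ for large $n$. Uniformly in $t\in[r,1-r]$,
$$\mathbb E\Big[\mathbb 1_{E_n\cap\Omega_n}\Big||c(t)T_t-\varepsilon(t)|^p-|c(t)S_t-\varepsilon(t)|^p\Big|\Big]\le K\ell^{p+1}h^\beta+\frac{K(\ell/h)^p}{n^2}+\frac Kn=o(h^{1/2}).$$
The first term is the contribution of $\Omega_{n,t}$, by Theorem 1 and the mean value theorem. The other two bound the two $p$th powers on the rest of $E_n\cap\Omega_n$, which has probability at most $4n^{-2}$. There we use (1) and $|\hat\lambda_n-\lambda|\le K\ell$ for the first power, and the Cauchy–Schwarz inequality for the second.

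The integral of $|c(t)S_t-\varepsilon(t)|^p$ over the two boundary intervals has expectation $O(r)=o(h^{1/2})$. With (1) and (12), we obtain
$$h^{-p}\int_0^1|\hat\lambda_n-\lambda|^p=\int_0^1|c(t)S_t-\varepsilon(t)|^p\,dt+o_{\mathbb P}(h^{1/2}).\tag{13}$$

• *Step* 3. We remove $\varepsilon$. The function $\psi(x)=p\operatorname{sign}(x)|x|^{p-1}$ is nondecreasing and has primitive $|x|^p$. So, whenever $|e|\le\eta$,
$$\big||x-e|^p-|x|^p+e\psi(x)\big|\le|e|\{\psi(x+\eta)-\psi(x-\eta)\}.$$
Apply this with $x=S_t$, $e=\varepsilon(t)/c(t)$ and $\eta=K\ell h^{1/2}$. On $\Omega_n$, deleting $\varepsilon$ changes the integral on the right of (13) by at most
$$h^{1/2}|\xi_n|\left(\Big|\int_0^1c(t)^{p-1}L'(t)\psi(S_t)\,dt\Big|+K\int_0^1\{\psi(S_t+\eta)-\psi(S_t-\eta)\}\,dt\right).$$
Since $S$ is symmetric, $\mathbb E\psi(S)=0$, so the first integral is $O_{\mathbb P}(h^{1/2})$ by Lemma 3. The second is nonnegative, with expectation $\mathbb E\{\psi(S+\eta)-\psi(S-\eta)\}$. This tends to zero by dominated convergence, because $S$ has no atoms. As $\xi_n=O_{\mathbb P}(1)$, the change is $o_{\mathbb P}(h^{1/2})$.

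Since $S$ has the law of $X(0)$, we have $m_p=\mathbb E|S|^p\int_0^1c(t)^p\,dt$. Hence
$$h^{-1/2}\Big(h^{-p}\int_0^1|\hat\lambda_n-\lambda|^p-m_p\Big)=h^{-1/2}\int_0^1c(t)^p\{|S_t|^p-\mathbb E|S|^p\}\,dt+o_{\mathbb P}(1).$$
By Lemmas 3 and 4, the right-hand side converges in distribution to the centered Gaussian law with variance
$$2k_p\int_0^1\frac{c(t)^{2p}\gamma(t)}{L'(t)}\,dt=8k_p\int_0^1c(t)^{2(p-1)}L'(t)\,dt=\sigma_p^2.\qquad\square$$
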